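\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\girth}{\mathrm{girth}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\act}{\curvearrowright}
\newcommand\blfootnote[1]{\begingroup
  \renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{Graph products of finite groups as convergence groups:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
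Oyakawa proved that a graph product of finite groups over a fine hyperbolic graph of girth greater than $20$ acts as a convergence group on the Bowditch compactification of its extension graph, and determined when this action is geometrically finite. We give a short proof, which includes the fineness and hyperbolicity of the extension graph and needs only girth at least $7$.
\end{abstract}

\section{Introduction}
\blfootnote{\textbf{MSC 2020} Primary: 20F65. Secondary: 20F67.}
\blfootnote{\textbf{Key words and phrases}: graph product, extension graph, fine hyperbolic graphs, convergence groups.}

In \cite{OyaI, OyaII}, Oyakawa studied a graph product $\Gamma\G$ over a possibly infinite graph $\Gamma$ through its action on the extension graph $\Gamma^e$. This graph, first defined for right-angled Artin groups by Kim and Koberda \cite{KK13}, records which conjugates of the vertex groups commute. One outcome of his work is a family of convergence groups. Such groups were introduced by Gehring and Martin \cite{GM87}, and the uniform and the geometrically finite ones are the dynamical counterparts of hyperbolic and relatively hyperbolic groups (see \cite{Bow98, Yam04}). The theorem below is \cite[Theorem 1.1]{OyaII}, with the hypothesis $\girth(\Gamma)>20$ weakened. We write $\leaf(\Gamma)$ for the set of vertices with at most one neighbor.

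\begin{thm}\label{thm:intro}
Let $\Gamma$ be a fine hyperbolic graph with $\diam(\Gamma)>2$ and $\girth(\Gamma)\ge 7$, and let $\G=\{G_v\}_{v\in V(\Gamma)}$ be non-trivial finite groups. Then $\Gamma^e$ is fine and hyperbolic, and $\Gamma\G$ acts on its Bowditch compactification $\Delta\Gamma^e$ as a non-elementary, non-uniform convergence group. This action is geometrically finite if and only if $V(\Gamma)\setminus\leaf(\Gamma)$ is finite.
\end{thm}

The original proof depends on a classification of geodesic bigons and triangles in $\Gamma^e$, developed in \cite{OyaI}. That classification is used for the geometry of $\Gamma^e$, and again to compute the stabilizers of certain boundary points. The convergence property and the two directions of the criterion for geometric finiteness are then obtained by separate case analyses.

We replace all of this by two lemmas. The first (Lemma \ref{lem:shortening}) says that a circuit of $\Gamma^e$ either lies in one translate of $\Gamma$ or can be shortened inside one. It gives hyperbolicity and fineness together. The second (Lemma \ref{lem:visibility}) says that the geodesics between two disjoint closed subsets of $\Delta\Gamma^e$ all use one finite set of edges. The convergence property follows by looking at the last time a geodesic visits a finite set, with no distinction between vertices and boundary points. The failure of geometric finiteness follows by projecting the finite set of edges to $\Gamma$; no boundary stabilizer has to be computed. Nothing from \cite{OyaI, OyaII} is assumed. We quote only the normal form theorem, textbook facts on hyperbolic graphs, and Bowditch's construction of the compactification.

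Several ideas are borrowed. Ordering chambers by word length, as in Lemma \ref{lem:shortening}, is a standard device for Coxeter groups and buildings \cite{Dav08}. It is related to the doubling construction of \cite{KK13}, and the resemblance of $\Gamma^e$ to small cancellation theory was noted in \cite{OyaI}. Deducing fineness from an isoperimetric inequality follows Bowditch \cite{Bow12} and Mart\'inez-Pedroza \cite{MP16}. For finite triangles, Lemma \ref{lem:triangle} is a form of the conical thinness of Dahmani and Yaman (see \cite[Proposition 1.10]{CD20}), and is what Gerasimov calls alternative hyperbolicity \cite{Ger12}. Gerasimov also showed, in the language of uniform structures, that visibility conditions like Lemma \ref{lem:visibility} lead to convergence actions. Thus the statement of Proposition \ref{prop:convergence}, which is also \cite[Proposition 3.5]{OyaII}, is not new; we give a direct proof. Finally, the passage from finitely many edge orbits to geometric finiteness is modeled on the theory of relatively hyperbolic groups \cite{Bow12}.

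Section \ref{sec:prelim} collects definitions and the quoted results. Section \ref{sec:geometry} shows that $\Gamma^e$ is fine and hyperbolic. Section \ref{sec:convergence} treats the dynamics and completes the proof of Theorem \ref{thm:intro}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simplicial and edges are unoriented. An \emph{arc} is a path with no repeated vertex, a \emph{circuit} is an embedded loop of length at least $3$, and the \emph{girth} is the least length of a circuit ($\infty$ if there is none). The length of a path $p$ is $|p|$. A path \emph{uses} a set of edges if it contains one of them, and \emph{avoids} the set otherwise. For $v\in V(\Gamma)$, the set $\st(v)$ consists of $v$ and its neighbors in $\Gamma$.

\subsection{Graph products of groups}

The \emph{graph product} $G=\Gamma\G$ of non-trivial groups $\G=\{G_v\}_{v\in V(\Gamma)}$ is their free product modulo the relations $[G_u,G_v]=1$ for adjacent $u,v$. For $S\subset V(\Gamma)$, put $G_S=\langle G_v\mid v\in S\rangle$. A non-trivial element of $G_v$ is a \emph{syllable of type} $v$. A word in syllables is \emph{reduced} unless it contains two syllables of the same type $u$ such that all syllables between them have types adjacent to $u$.

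\begin{thm}[{\cite[Theorem 3.9]{Gre90}}]\label{thm:normal}
The reduced words are exactly the shortest words for the elements they represent. Two reduced words for the same element differ by repeatedly swapping consecutive syllables of adjacent types.
\end{thm}

(The case of infinite $\Gamma$ follows from the finite case, as any equality of words involves finitely many vertex groups.) In particular, a reduced word represents an element of $G_S$ only if all its types lie in $S$, so $G_S\cap G_{S'}=G_{S\cap S'}$.

Let $D(g)$ be the set of types with which a reduced word for $g$ can end. By Theorem \ref{thm:normal}, $u\in D(g)$ exactly when a given reduced word for $g$ has a syllable of type $u$ followed only by syllables of types adjacent to $u$. This description gives the following facts at once.
\begin{itemize}
\item[(D1)] Distinct vertices of $D(g)$ are adjacent. If $u\in D(g)$, then $gG_u$ contains an element shorter than $g$.
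\item[(D2)] If $D(g)\cap S=\emptyset$, then a reduced word for $g$ followed by a reduced word for an element of $G_S$ is reduced. So $g$ is the unique shortest element of $gG_S$.
\item[(D3)] If $D(g)\cap\st(v)=\emptyset$, $g=s_1\cdots s_n$ is reduced, and $s$ is a syllable of type $v$, then $s_1\cdots s_n\,s\,s_n^{-1}\cdots s_1^{-1}$ is reduced.
\end{itemize}

\begin{defn}
The vertices of the \emph{extension graph} $\Gamma^e$ are the subgroups $gG_vg^{-1}$, and two distinct vertices are adjacent if they commute. The group $G$ acts by conjugation. We identify $v$ with $G_v$, so that $\Gamma$ is a subgraph of $\Gamma^e$, and write $gv$ for $gG_vg^{-1}$. The translates $g\Gamma$ are called \emph{chambers}.
\end{defn}

\subsection{Fine hyperbolic graphs}

A graph is \emph{fine} if, for every $n$, each edge lies on only finitely many circuits of length at most $n$. Hyperbolic graphs are connected by convention.

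\begin{thm}[{see \cite[III.H.2.7, III.H.2.9]{BH99}}]\label{thm:isoperimetric}
A connected graph is hyperbolic if and only if there are constants $N,C$ with the following property: after a $2$-cell is attached to every circuit of length at most $N$, each loop of length $n$ can be filled with at most $Cn$ cells.
\end{thm}

Let $Y$ be a hyperbolic graph, let $\partial Y$ be the set of geodesic rays modulo finite Hausdorff distance, and put $\Delta Y=V(Y)\cup\partial Y$. Geodesics between points of $\Delta Y$ may be finite, rays, or bi-infinite. The geodesic from a point of $\partial Y$ to itself is empty. There is an integer $\delta\ge1$ such that geodesic triangles with corners in $\Delta Y$ are $\delta$-\emph{slim}: every vertex of a side is within $\delta$ of a vertex of another side. (Cut off the ideal corners far away, and use the slimness of geodesic hexagons.) For $a\in\Delta Y$ and a set $I$ of edges, put
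\[
P(a,I)=\{b\in\Delta Y\mid \text{every geodesic from $a$ to $b$ avoids $I$}\}.
\]

\begin{thm}[{\cite[Section 8]{Bow12}}]\label{thm:bowditch}
Let $Y$ be fine and hyperbolic. Any two points of $\Delta Y$ are joined by a geodesic. There is a compact Hausdorff topology on $\Delta Y$ in which the sets $P(a,I)$, for $I$ finite, form a neighborhood basis at each point $a$.
\end{thm}

This space is the \emph{Bowditch compactification} of $Y$. Automorphisms of $Y$ act on it by homeomorphisms.

\subsection{Convergence actions}

Our terminology agrees with \cite{OyaII}; see \cite{Bow99} for background. Let a group $H$ act by homeomorphisms on a compact Hausdorff space $M$ with at least three points. A net $(g_i)$ in $H$ is \emph{wandering} if it eventually leaves every finite set. The action is a \emph{convergence action} if every wandering net has a subnet that converges to some $b\in M$ uniformly on compact subsets of $M\setminus\{a\}$, for some $a\in M$.

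The \emph{limit set} $\Lambda$ consists of the points $x$ that lie in the closure of $Hy\setminus\{x\}$ for some $y\in M$. A point $x$ is \emph{conical} if there are a net $(g_i)$ and points $a\ne b$ with $g_ix\to a$ and $g_iy\to b$ for all $y\ne x$. It is \emph{bounded parabolic} if $\stab(x)$ is infinite, has no loxodromic element (one of infinite order with exactly two fixed points), and acts cocompactly on $\Lambda\setminus\{x\}$. A convergence action is
\begin{itemize}
\item \emph{elementary} if $H$ is finite or preserves a set of one or two points,
\item \emph{uniform} if it is cocompact on the space of triples of distinct points,
\item \emph{geometrically finite} if every point of $\Lambda$ is conical or bounded parabolic.
\end{itemize}

\section{Geometry of the extension graph}\label{sec:geometry}

This section proves Proposition \ref{prop:fine hyperbolic}. Throughout, $\Gamma$ is a connected graph with $\diam(\Gamma)>1$ and $\girth(\Gamma)\ge7$, the groups $G_v$ are finite and non-trivial, and $G=\Gamma\G$. We begin with a standard description of the action on $\Gamma^e$.

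\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(1)] For $v,w\in V(\Gamma)$, we have $gv=w$ if and only if $v=w$ and $g\in G_{\st(v)}$.
\item[(2)] Every edge of $\Gamma^e$ is a translate of an edge of $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $G_{\st(v)}$ normalizes $G_v$. We claim that
\[
gG_vg^{-1}\subset G_S\quad\Longrightarrow\quad v\in S\ \text{ and }\ g\in G_S\,G_{\st(v)}.
\]
We may assume that $g$ is shortest in $gG_{\st(v)}$. Then $D(g)\cap\st(v)=\emptyset$ by (D1), so the word in (D3) is reduced. All its types therefore lie in $S$, which proves the claim.

Taking $S=\{w\}$ gives (1). If $gv$ is adjacent to $w$, then $gG_vg^{-1}\subset G_{\st(w)}$ by (1). The claim gives $v\in\st(w)$ and $gv=hv$ for some $h\in G_{\st(w)}$. Hence $\{gv,w\}=h\{v,w\}$, which proves (2).
\end{proof}

Consequently $\pi(gv)=v$ defines a $G$-invariant retraction of graphs $\pi\colon\Gamma^e\to\Gamma$, and so geodesics of $\Gamma$ are geodesics of $\Gamma^e$. Since $\Gamma$ has no triangle, the stabilizer of an edge $\{u,v\}$ of $\Gamma$ is $G_{\st(u)\cap\st(v)}=G_u\times G_v$. Thus edge stabilizers are finite, and each edge lies in finitely many chambers. Finally, $\Gamma^e$ is connected, because $g\Gamma$ meets $gs\Gamma$ for every syllable $s$.

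\begin{lem}\label{lem:shortening}
Let $c$ be a circuit of $\Gamma^e$ that lies in no chamber. Then there are a subarc $p$ of $c$ and an arc $q$ with the same endpoints such that $|q|\le3$ and $p\cup q$ is a circuit in a chamber.
\end{lem}

\begin{proof}
For each edge $e$ of $c$, choose a shortest element $g_e$ with $e\subset g_e\Gamma$. Let $g=g_{e_0}$ be a longest one among these. Let $T$ be the union of the edges of $\Gamma$ having an endpoint in $D(g)$. By (D1), any two vertices of $T$ are joined in $T$ by an arc of length at most $3$. Moreover $e_0$ is not an edge of $gT$. Otherwise $e_0=g\{u,v\}$ with $u\in D(g)$, and $e_0\subset h\Gamma$ for all $h\in gG_u$, contradicting the minimality of $g_{e_0}$.

Suppose that $c$ passes through a vertex $gv$ of $g\Gamma$ outside $gT$. Then $D(g)\cap\st(v)=\emptyset$, so $g$ is the unique shortest element of $gG_{\st(v)}$ by (D2). If $e$ is an edge of $c$ at $gv$, then $g_e$ lies in this coset by Lemma \ref{lem:basic} and is no longer than $g$. Hence $g_e=g$, and $e\subset g\Gamma$.

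So if we follow $c$ from $e_0$ in either direction, we stay in $g\Gamma$ until we reach $gT$. As $c\not\subset g\Gamma$, we do reach $gT$ in both directions, and at different vertices. This gives an arc $p\subset c\cap g\Gamma$ that meets $gT$ only in its endpoints. Join them by an arc $q\subset gT$ with $|q|\le3$.
\end{proof}

\begin{prop}\label{prop:fine hyperbolic}
If $\Gamma$ is fine and hyperbolic, then so is $\Gamma^e$.
\end{prop}

\begin{proof}
We first prove the following by induction on $n$.
\begin{itemize}
\item[$(\ast)$] Every loop of length $n$ in $\Gamma^e$ is homotopic to a product of conjugates of circuits, each lying in a chamber, whose lengths add up to at most $7n$.
\end{itemize}
A loop of length at most $2$ is null-homotopic, and a longer loop that is not a circuit splits into two shorter loops of total length $n$. For a circuit in a chamber there is nothing to prove. For any other circuit, take $p,q$ from Lemma \ref{lem:shortening}. The girth assumption gives $|p|\ge4$, while $|q|\le3$. Replacing $p$ by $q$ shortens the loop by $|p|-|q|>0$, at the cost of one circuit of length $|p|+|q|\le7(|p|-|q|)$. This proves $(\ast)$.

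If $N,C$ are the constants of Theorem \ref{thm:isoperimetric} for $\Gamma$, then $N,7C$ work for $\Gamma^e$ by $(\ast)$. So $\Gamma^e$ is hyperbolic.

For fineness, fix an edge $e$ and an integer $n$. Call a circuit \emph{small} if it lies in a chamber and has length at most $7n$. Every edge lies in finitely many chambers, each of them fine, and hence on finitely many small circuits. Let $c$ be a circuit through $e$ with $|c|\le n$. By $(\ast)$, its edge set is the mod $2$ sum of at most $7n$ small circuits. Keep only the summands that can be reached from $e$ by a chain of summands, consecutive ones sharing an edge. They have no edge in common with the others, so their sum is a mod $2$ cycle that is contained in $c$ and contains $e$. Since $c$ is a circuit, this sum is $c$. Thus every edge of $c$ is reached from $e$ by a chain of at most $7n$ small circuits. Only finitely many edges can be reached in this way, so there are finitely many such $c$.
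\end{proof}

\section{Convergence action on the extension graph}\label{sec:convergence}

Theorem \ref{thm:intro} is contained in Proposition \ref{prop:fine hyperbolic} and Theorem \ref{thm:main} below. Up to Proposition \ref{prop:convergence}, we work in an arbitrary fine hyperbolic graph $Y$. Corners of triangles are allowed to be any points of $\Delta Y$.

\begin{lem}\label{lem:triangle}
For every edge $e$ of $Y$ there is a finite set $F(e)\ni e$ of edges such that, whenever $e$ lies on one side of a geodesic triangle, one of the other two sides uses $F(e)$.
\end{lem}

\begin{proof}
Let triangles be $\delta$-slim, and put $\ell=6\delta+1$. Let $F(e)$ consist of $e$ and the edges of all circuits through $e$ of length at most $6\ell$. Suppose that $e$ lies on the side $\sigma$. Let $\alpha,\beta$ be the other sides and $c$ their common corner. We may assume that $e$ is not an edge of $\alpha\cup\beta$.

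From each endpoint of $e$, walk along $\sigma$ away from $e$ until reaching $\alpha\cup\beta$. If this has not happened after $2\delta$ steps, finish with a shortest path to $\alpha\cup\beta$, which has length at most $\delta$. Such a path starts more than $2\delta$ away from the other half of $\sigma$, so the two walks are disjoint. Together with $e$, they contain an arc $\tau$ through $e$ with $|\tau|\le\ell$ that meets $\alpha\cup\beta$ exactly in its endpoints $x,y$.

It remains to join $x$ to $y$ by an arc $\tau'$ with $|\tau'|\le5\ell$ that misses the interior of $\tau$ and begins with an edge of $\alpha\cup\beta$. Then $\tau\cup\tau'$ is a circuit, and that edge belongs to $F(e)$.

If $x,y$ lie on the same side, take the segment of that side between them. Otherwise, say $x\in\alpha$ and $y\in\beta$. Follow $\alpha$ from $x$ towards $c$ for $\ell+\delta+1$ steps, stopping at $c$ if we reach it. If we do not, our position is more than $\delta$ away from any geodesic joining $x$ to $y$. By slimness of the triangle $x,y,c$, we can then cross to $\beta$ in at most $\delta$ steps. The crossing stays more than $\ell$ away from $x$, so it misses $\tau$. In either case we are on $\beta$ after at most $2\ell$ steps, and we follow $\beta$ to $y$ in at most $3\ell$ further steps. Any arc from $x$ to $y$ inside this path serves as $\tau'$.
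\end{proof}

\begin{lem}\label{lem:visibility}
\begin{itemize}
\item[(1)] For every compact set $K$ of pairs of distinct points of $\Delta Y$, there is a finite set of edges that is used by every geodesic joining a pair in $K$.
\item[(2)] For every edge $e$, each $a\in\Delta Y$ has a neighborhood no two points of which are joined by a geodesic through $e$.
\item[(3)] If $a_i\to a$, and geodesics from $a_i$ to $b_i$ eventually avoid every finite set of edges, then $b_i\to a$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By compactness it is enough to treat a neighborhood of one pair $(a,b)$. Choose an edge $e$ on a geodesic from $a$ to $b$, and put $E=\bigcup_{f\in F(e)}F(f)$. Let $a'\in P(a,E)$ and $b'\in P(b,E)$. By Lemma \ref{lem:triangle} for the triangle $a,b,a'$, a geodesic from $a'$ to $b$ contains some $f\in F(e)$. By the same lemma for the triangle $a',b,b'$, every geodesic from $a'$ to $b'$ uses $F(f)\subset E$.

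(2) Take $P(a,F(e))$.

(3) Otherwise a subnet of $(b_i)$ converges to some $b\ne a$. This contradicts (1) for the product of disjoint closed neighborhoods of $a$ and $b$.
\end{proof}

\begin{prop}\label{prop:convergence}
Let a group act on $Y$ with finite edge stabilizers. Let $(g_i)$ be a wandering net such that $g_i^{-1}o\to a$ and $g_io\to b$ for some vertex $o$. Then $g_i\to b$ uniformly on compact subsets of $\Delta Y\setminus\{a\}$. In particular, if $|\Delta Y|\ge3$, the action on $\Delta Y$ is a convergence action.
\end{prop}

\begin{proof}
Only finitely many elements carry a given edge to a given edge. So the translates by $g_i^{\pm1}$ of a fixed finite geodesic eventually avoid every finite set of edges. By Lemma \ref{lem:visibility} (3),
\begin{equation}\label{eq:vertices}
g_i^{-1}v\to a\quad\text{and}\quad g_iv\to b\qquad\text{for every vertex }v.
\end{equation}

Let $K\subset\Delta Y\setminus\{a\}$ be compact, and let $U\ni b$ be open. Choose closed neighborhoods $A$ of $a$ and $B$ of $b$ with $A\cap K=\emptyset$ and $B\subset U$. By Lemma \ref{lem:visibility} (1), some finite set $E$ of edges is used by all geodesics from $A$ to $K$ and by all geodesics from $B$ to $\Delta Y\setminus U$. Let $W$ consist of $o$ and the endpoints of the edges in $E$. By \eqref{eq:vertices}, for all large $i$ the element $g=g_i$ satisfies $g^{-1}W\subset A$ and $gW\subset B$.

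Let $z\in K$. On a geodesic from $o$ to $z$, let $v$ be the last vertex in the finite set $W\cup g^{-1}W$, and let $\gamma$ be the part from $v$ to $z$. Then both $\gamma$ and $g\gamma$ avoid $E$. Since $\gamma$ ends in $K$, we have $v\notin A$, and hence $v\in W$. So $g\gamma$ starts in $B$, and therefore it ends in $U$. This shows $gK\subset U$.

The last assertion holds because, by compactness, every wandering net has a subnet along which $g_i^{-1}o$ and $g_io$ converge.
\end{proof}

We now return to graph products. Let $\Gamma_0$ be the subgraph of $\Gamma$ induced on $V(\Gamma)\setminus\leaf(\Gamma)$. A vertex $x$ of $\Gamma^e$ is called \emph{inner} if $\pi(x)\in\Gamma_0$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a fine hyperbolic graph with $\diam(\Gamma)>1$ and $\girth(\Gamma)\ge7$, and let $\G$ consist of non-trivial finite groups. Then $\Gamma\G\act\Delta\Gamma^e$ is a convergence action with the following properties.
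\begin{itemize}
\item[(1)] Its limit set $\Lambda$ is closed, and consists of $\partial\Gamma^e$ and the inner vertices.
\item[(2)] If $\diam(\Gamma)>2$, it is non-elementary.
\item[(3)] It is not uniform.
\item[(4)] It is geometrically finite if and only if $\Gamma_0$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
The action of $G=\Gamma\G$ is a convergence action by Propositions \ref{prop:fine hyperbolic} and \ref{prop:convergence}.

By Lemma \ref{lem:basic}, the edges of $\Gamma^e$ at $v\in V(\Gamma)$ are the $\stab(v)$-translates of the edges of $\Gamma$ at $v$. If $v$ is a leaf with neighbor $w$, then $\stab(v)=G_v\times G_w$ fixes $w$, so $v$ has only one neighbor in $\Gamma^e$. Hence all interior vertices of a geodesic are inner. If $v$ is not a leaf, it has two non-adjacent neighbors $w,w'$, so $\stab(v)\supset G_w\ast G_{w'}$ is infinite. For any vertex $v$, Proposition \ref{prop:convergence} with $o=a=b=v$ gives
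\begin{equation}\label{eq:stabilizer}
h_nz\to v\quad\text{for all $z\in\Delta\Gamma^e$ and all sequences of distinct $h_n\in\stab(v)$.}
\end{equation}

(1) A vertex $v$ that is not inner lies on a single edge $e$, and $P(v,\{e\})=\{v\}$. So it is isolated, and is not in $\Lambda$. By \eqref{eq:stabilizer}, every inner vertex lies in $\Lambda$ and in the closure of every orbit. By Lemma \ref{lem:visibility} (3), the vertices of a geodesic ray converge to its endpoint. Hence each point of $\partial\Gamma^e$ lies in the closure of the orbit of any vertex, and so belongs to $\Lambda$. The complement of $\Lambda$ consists of isolated points, so $\Lambda$ is closed.

(2) A geodesic of length $3$ provides two distinct inner vertices $v,w$. A point $z$ with finite orbit is fixed by infinitely many elements of $\stab(v)$, so $z=v$ by \eqref{eq:stabilizer}. In the same way $z=w$. Thus there is no finite orbit.

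(3) Suppose that the translates of a compact set $K$ of distinct triples cover all distinct triples. By Lemma \ref{lem:visibility} (1), some finite set $E$ of edges is used by every geodesic joining two entries of a triple in $K$. Fix an inner vertex $v$ and a neighbor $w$. For any other neighbor $w'$ of $v$, some $g\in G$ carries $(w,v,w')$ into $K$, and hence carries both $\{v,w\}$ and $\{v,w'\}$ into $E$. The first condition leaves finitely many possible $g$, and the second then leaves finitely many possible $w'$. But $v$ has infinitely many neighbors, since $\stab(v)$ is infinite and edge stabilizers are finite.

(4) \emph{Suppose that $\Gamma_0$ is finite.} Let $v\in V(\Gamma_0)$. The group $\stab(v)$ is infinite, and it has no loxodromic element by \eqref{eq:stabilizer}. Let $I$ be the finite set of edges of $\Gamma_0$ at $v$, and let $U\subset P(v,I)$ be an open neighborhood of $v$. For $z\in\Lambda\setminus\{v\}$, the first edge of a geodesic from $v$ to $z$ leads to an inner vertex. So some $h\in\stab(v)$ carries this edge into $I$, and then $hz$ lies in the compact set $\Lambda\setminus U$. Thus $v$, and with it every inner vertex, is bounded parabolic.

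Let $\xi\in\partial\Gamma^e$ be the endpoint of a geodesic ray $\rho=(x_0,x_1,\dots)$. All edges of $\rho$ after the first are translates of edges of $\Gamma_0$. So there are an edge $\{u,w\}$ and, for infinitely many $n$, elements $g_n$ with $g_nx_n=u$ and $g_nx_{n+1}=w$. These elements are distinct, and $g_n^{-1}u=x_n\to\xi$. Pass to a subnet along which $g_n\xi\to a$ and $g_nu\to b$. By Proposition \ref{prop:convergence}, $g_nz\to b$ for all $z\ne\xi$. The geodesics $g_n\rho$ from $g_nx_0$ to $g_n\xi$ all contain $\{u,w\}$, so $a\ne b$ by Lemma \ref{lem:visibility} (2). Thus $\xi$ is conical, and the action is geometrically finite.

\emph{Suppose that $\Gamma_0$ is infinite.} Geodesics of $\Gamma$ between vertices of $\Gamma_0$ stay in $\Gamma_0$. So $\Gamma_0$ is connected, and its geodesics are geodesics of $\Gamma^e$. By K\"onig's lemma, $\Gamma_0$ has either a vertex $\xi$ with infinitely many neighbors $z_1,z_2,\dots$, or a geodesic ray $(z_1,z_2,\dots)$, whose endpoint we also call $\xi$. In both cases $\xi\in\Lambda$ and $z_n\in\Lambda\setminus\{\xi\}$, and there are geodesics $\gamma_n\subset\Gamma$ from $z_n$ to $\xi$ that eventually avoid every finite set of edges.

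If $\xi$ is conical or bounded parabolic, then there is a compact set $K$ of pairs of distinct points that contains a translate of every pair $(z_n,\xi)$. Indeed, in the conical case take $K=B\times A$, where $A,B$ are disjoint closed neighborhoods of the points $a,b$ in the definition. In the bounded parabolic case take $K=C\times\{\xi\}$, where $C$ is compact and $\stab(\xi)\,C=\Lambda\setminus\{\xi\}$. By Lemma \ref{lem:visibility} (1), there is a finite set $E$ of edges such that every $\gamma_n$ has a translate that uses $E$. Applying $\pi$, we see that every $\gamma_n$ uses the finite set $\pi(E)$. This is a contradiction, so the action is not geometrically finite.
\end{proof}

\begin{rem}
The remaining assertions of \cite[Theorem 3.7]{OyaII} can be read off as well. If $\diam(\Gamma)=2$, then $\Gamma$ is a star and $G$ fixes its center, so the action is elementary. The proof of (1) shows that every orbit closure contains $\Lambda$, so the action is minimal exactly when $\Gamma$ has no leaf. A net witnessing that a point is conical must be wandering, so no vertex is conical by \eqref{eq:vertices}. The proof of (4) shows that $v\in V(\Gamma_0)$ is bounded parabolic exactly when it has finitely many neighbors in $\Gamma_0$.
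\end{rem}

\begin{rem}
Apart from excluding triangles, the girth assumption serves only to give $|p|>|q|$ in Proposition \ref{prop:fine hyperbolic}. Some such assumption is needed: if $\Gamma$ is a circuit of length $4$, then $\Gamma^e$ is complete bipartite with two infinite parts, and is not fine. We make no claim for girth $5$ or $6$.
\end{rem}

\end{document}
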